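\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tD}{\tilde{\Delta}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
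\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Differentiability of nodal volumes by smoothing]{Differentiability of Gaussian Nodal Volumes\\ by Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peccati and Stecconi on the law and the Malliavin--Sobolev regularity of the nodal volume of a non-degenerate $\mC^2$ Gaussian field on a compact manifold with boundary. Differentiability is obtained from a smoothed Kac formula, the divergence theorem and Gaussian regression. The argument shows that the nodal volume lies in $\D^{1,2}$ in every dimension $m\ge3$, and so removes the condition on the Hessian previously required for $m=3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{All random objects live on one probability space, with probability $\PP$ and expectation $\E$.}

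\subsection{Overview and motivation}
This paper concerns the \emph{nodal volume} $V(X):=\mathcal H^{m-1}(X^{-1}(0))$ of a Gaussian field $X$ on an $m$-dimensional manifold $M$. Angst and Poly \cite{AP} proved that it is Malliavin differentiable for stationary fields on tori and boxes of dimension $m\ge3$, and deduced that its law has an absolutely continuous part. Peccati and Stecconi \cite{PS} treated general fields on compact manifolds of any dimension $m\ge2$. They check that $V$ is absolutely continuous along almost every line in function space, which requires a close study of $V$ near the functions whose zero set is singular.

We show that all the positive statements of their main theorem can be proved without looking at a singular zero set. It is enough to smooth the functional $V$, bound the derivative uniformly, and use that the Malliavin derivative is closed. Singular zero sets enter only in the negative statement for $m=2$, and there we work near one well chosen function.

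Write $j^1_pf:=(f(p),d_pf)$. Two centered Gaussian vectors are \emph{fully correlated} if each is a.s.\ a linear function of the other. We call two distinct points $p,q\in\de M$ \emph{twins} if each of the three vectors $X(p)$, $j^1_p(X|_{\de M})$ and $j^1_pX$ is fully correlated with its counterpart at $q$.

\begin{theorem}\label{t:main}
Let $M$ be a compact $\mC^2$ Riemannian manifold of dimension $m\ge2$, possibly with boundary. Let $X$ be a centered Gaussian field on $M$, a.s.\ of class $\mC^2$, such that $(X(p),d_pX(v))$ has a density for every $p\in M$ and every non-zero $v\in T_pM$. Then $X^{-1}(0)$ is a.s.\ a neat $\mC^2$ hypersurface, and:
\begin{enumerate}[\rm (i)]
\item $V(X)\in L^2(\PP)$, and the support of its law is an interval. Unless $V(X)$ is a.s.\ constant, its law has a non-zero absolutely continuous part. If the law of $X$ has support $\mC^2(M)$, then the law of $V(X)$ is
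\[
P\,\delta_0+(1-P)\,\pi(x)\,dx,
\]
where $0<P<1$ and $\pi$ is a probability density with support $[0,\infty)$.
\item $V(X)\in\D^{1,1}$ for every $m\ge2$.
\item $V(X)\in\D^{1,2}$ for every $m\ge3$.
\item Let $m=2$ and suppose that $\de M$ contains no twins. If there is no curve $Z\subset M$ to which $X^{-1}(0)$ is a.s.\ $\mC^1$-isotopic in $M$, then $V(X)\notin\D^{1,2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.3]{PS}, with two differences. (We use the numbering of the arXiv version of \cite{PS}. As there, curves need not be connected.)
\begin{enumerate}[(a)]
\item For $m=3$, Point (iii) is stated in \cite{PS} under the further condition that $(X(p),d_pX(v),\Hess_pX(v,v))$ has a density. Our proof does not use this condition, which confirms the expectation expressed in \cite[Remark 1.4(d)]{PS}.
\item The boundary hypothesis in \cite[Theorem 1.3(iv)]{PS} asks for vectors $u,v$ such that $(X(p),d_pX(u))$ and $(X(q),d_qX(v))$ are not fully correlated. With $u,v$ unrestricted this always holds, whereas an example in \cite[Section 1.4.3]{PS} shows that some hypothesis is needed. The body of that paper gives two precise versions. For distinct $p,q\in\de M$, they exclude full correlation of $j^1_pX$ and $j^1_qX$ \cite[Theorem 9.7]{PS}, or of $j^1_p(X|_{\de M})$ and $j^1_q(X|_{\de M})$ \cite[Corollary 7.5]{PS}. Each version rules out twins, so Point (iv) covers both.
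\end{enumerate}
\end{remark}

\subsection{Related work}
We know of no proof of \cite[Theorem 1.3]{PS} other than the original one. We use no result of \cite{AP} or \cite{PS}, but we do use several of their ideas.
\begin{itemize}
\item Smoothing the Dirac mass in the Kac formula is classical \cite{AW}. Integrating the smoothed formula by parts is the starting point of \cite{AP}, where one first passes to the limit and then differentiates. We take these two steps in the opposite order. The use of the Bouleau--Hirsch criterion \cite{BoH} and of \cite[Proposition 2.1.7]{N} to study the law also comes from \cite{AP}.
\item The expression \eqref{e:G} for the derivative is that of \cite[Theorem 4.6]{PS}. Beliaev and Hegde \cite{BH} had used mean curvature and the divergence theorem to compare volumes of level sets.
\item Two ideas in the proof of Point (iv) are due to \cite[Section 6.3 and Appendix B]{PS}: a Morse critical zero produces a singularity of order $t^{-1/2}$, and simultaneous critical zeros can be compared through second-order expansions of their critical values.
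\item A different approach to such functionals goes through Wiener chaos. See \cite{ST} for the expansion of nodal volumes, and \cite{Ma,MRZ} for the differentiability of excursion volumes.
\end{itemize}

\subsection{Standing assumptions}
The hypotheses in the first two sentences of Theorem \ref{t:main} are in force throughout. The metric only needs to be of class $\mC^1$.

\subsection{Main ideas and structure of the paper}
\begin{enumerate}[(i)]
\item \emph{Smoothing.} Section \ref{s:smooth} defines smooth functionals $V_\e$ and finds the limit of their derivatives. Green's formula shows that these derivatives are uniformly integrable (Section \ref{ss:D11}), which gives Point (ii). This replaces the transversality theory, the $\mC^1$ Morse lemma and the level set estimates used for this purpose in \cite[Sections 5--7]{PS}.
\item \emph{One cancellation.} The second moment of $DV_\e$ involves $|\nabla X(p)||\nabla X(q)|$. We compare this product with $\nabla X(p)\cdot\nabla X(q)$, for which one can integrate by parts. The error vanishes to second order on the diagonal, and the regression formula of Section \ref{s:two} then gives Point (iii). The same formula gives $V(X)\in L^2$, so the moment theorem of \cite{GS} is not needed.
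\item \emph{Fewest critical zeros.} For Point (iv) we select a singular function with as few critical zeros as possible, and compute the singularity by rescaling (Section \ref{s:2d}). This replaces an almost sure description of all simultaneous critical zeros.
\item \emph{The law.} Point (i) follows from Point (ii) and a first moment bound (Section \ref{s:law}), without the second variation of area.
\end{enumerate}

\section{Notation and standard facts}\label{s:not}

The constants $c,C>0$ may change from line to line and never depend on $\e$. We write $v\cdot w$ and $|v|$ for the metric, $\n$ for the outward unit normal of $\de M$, and $\|f\|$ for the $\mC^2$ norm. The gradient along a submanifold $S$ is $\nabla^S$, and integrals over $S$ are taken with respect to its Riemannian volume.

\subsection{The field}
We refer to \cite[Chapters 2 and 3]{B} for the following facts. The norm $\|X\|$ has all moments. The Cameron--Martin space $\HH$ satisfies $\|h\|\le C\|h\|_\HH$, and its closure $E$ in $\mC^2(M)$ is the support of the law of $X$. If $K$ is the covariance of $X$, then $p\mapsto K_p:=K(p,\cdot)\in\HH$ is continuous and $\langle K_p,h\rangle_\HH=h(p)$. For a unit vector $e\in\HH$ one can write $X=X'+\gamma e$, with $\gamma$ standard normal and independent of $X'$.

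The hypothesis on $X$ says that $j^1_pX$ is non-degenerate, or equivalently that $j^1_p\colon E\to\R\times T_p^*M$ is onto. By compactness, the covariance of $j^1_pX$ is bounded below uniformly in $p$.

Let $\U\subset\mC^2(M)$ be the open set of functions $f$ such that $0$ is a regular value of both $f$ and $f|_{\de M}$. For $f\in\U$, the set $Z_f:=f^{-1}(0)$ is a neat $\mC^2$ hypersurface \cite[Section 1.4]{H}. Bulinskaya's lemma \cite[Proposition 6.11]{AW} states that a $\mC^1$ random map from an open subset of $\R^d$ to $\R^{d+1}$, with uniformly bounded one-point densities, a.s.\ has no zero. Applying it in charts to $j^1X$ and $j^1(X|_{\de M})$ gives $X\in\U$ a.s. This is the first assertion of Theorem \ref{t:main}.

\subsection{Malliavin--Sobolev spaces}
The space $\D^{1,k}$ is the closure of the smooth cylindrical functionals of $X$ in the norm $\|F\|_{L^k}+\|DF\|_{L^k(\HH)}$. By \cite[Theorem 5.7.2]{B}, this agrees with the definition in \cite{PS}. We use three standard properties; see \cite[Section 1.2]{N} for the first two and \cite[Theorem 2.2]{Pi} for the third.
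\begin{enumerate}[(M1)]
\item If $F$ is $\mC^1$ on $\mC^2(M)$, and $F$ and $dF$ grow polynomially, then $F(X)\in\D^{1,2}$ and $\langle DF(X),h\rangle_\HH=d_XF(h)$.
\item The operator $D$ with domain $\D^{1,1}$ is closed from $L^1$ to $L^1(\HH)$. It satisfies $D\psi(F)=\psi'(F)DF$ when $\psi\in\mC^1(\R)$ has bounded derivative.
\item $\E|F-\E F|\le C\,\E\|DF\|_\HH$ on $\D^{1,1}$. In particular, $DF=0$ only if $F$ is constant.
\end{enumerate}

\section{Nodal volumes as limits of smooth functionals}\label{s:smooth}

Let $\rho_\e$ be the density of $\mathcal N(0,\e^2)$. We will use the bound
\begin{equation}\label{e:rho}
\rho_\e+\e|\rho_\e'|\le C\rho_{2\e}.
\end{equation}
For $0<\e\le1$ and $f\in\mC^2(M)$, put
\[
|v|_\e:=\sqrt{|v|^2+\e^2},\qquad \nu_\e:=\frac{\nabla f}{|\nabla f|_\e},\qquad V_\e(f):=\int_M\rho_\e(f)\,|\nabla f|_\e .
\]
By (M1), $V_\e(X)\in\D^{1,2}$ and $DV_\e(X)=G_\e(X)$, where
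\begin{align}
\langle G_\e(f),h\rangle_\HH
&=\int_M\rho_\e'(f)|\nabla f|_\e\,h+\int_M\rho_\e(f)\,\nu_\e\cdot\nabla h\label{e:raw}\\
&=\int_M\Big(\frac{\e^2\rho_\e'(f)}{|\nabla f|_\e}-\rho_\e(f)\dv\nu_\e\Big)h+\int_{\de M}\rho_\e(f)\,(\nu_\e\cdot\n)\,h.\label{e:ibp}
\end{align}
The second line follows from the divergence theorem, and
\[
\dv\nu_\e=\frac{\Delta f-\Hess f(\nu_\e,\nu_\e)}{|\nabla f|_\e}.
\]

\begin{lemma}\label{l:coarea}
Let $f\in\U$ and $S\in\{M,\de M\}$. Let $u_\e$ be continuous maps from $S$ to a Hilbert space, with $\sup_S|u_\e|=O(1/\e)$, that converge uniformly to $u$ near $Z_f\cap S$. Then, as $\e\to0$,
\[
\int_S\rho_\e(f)\,u_\e\longrightarrow\int_{Z_f\cap S}\frac{u}{|\nabla^Sf|}.
\]
\end{lemma}

\begin{proof}
Outside a neighborhood of $Z_f$, the factor $\rho_\e(f)$ is exponentially small. Near each point of $Z_f\cap S$, the function $f$ is one of the coordinates of a chart of $S$. Hence $\int_{S\cap\{f=t\}}u_\e/|\nabla^Sf|$ tends to the right-hand side as $(t,\e)\to(0,0)$. The coarea formula gives the claim.
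\end{proof}

Where $\nabla f\ne0$, put $\nu:=\nabla f/|\nabla f|$ and $\tD f:=\Delta f-\Hess f(\nu,\nu)$. Thus $\tD f$ is the trace of $\Hess f$ on $\nu^\perp$.

\begin{corollary}\label{c:limit}
If $f\in\U$, then $V_\e(f)\to V(f)$, and $G_\e(f)$ converges in $\HH$ to
\begin{equation}\label{e:G}
G(f):=-\int_{Z_f}\frac{\tD f}{|\nabla f|^2}(p)\,K_p\,dp+\int_{\de Z_f}\frac{\nu\cdot\n}{|\nabla^{\de M}f|}(p)\,K_p\,dp .
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:coarea} to $V_\e(f)$, and to \eqref{e:ibp} with $K_p$ in place of $h(p)$. By \eqref{e:rho}, the term containing $\rho_\e'$ has norm at most $C\int_M\rho_{2\e}(f)\,\e/|\nabla f|_\e$, which tends to $0$ by the same lemma.
\end{proof}

\section{A two-point formula}\label{s:two}

In a convex chart, with $r:=|p-q|$, we have $X(q)-X(p)=r\,d_pX(v)+O(r^2\|X\|)$, where $v=(q-p)/r$. Therefore $M$ is covered by finitely many small coordinate balls and half-balls, called \emph{patches}, on which
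\begin{equation}\label{e:det}
\det\Cov(X(p),X(q))\ge cr^2 .
\end{equation}

\begin{lemma}\label{l:two}
Let $p\ne q$ lie in a patch, and let $0<\e\le2$. There are a centered Gaussian field $Y$, functions $u_1,u_2\in\mC^2(M)$ and numbers $\alpha,\beta$, with
\[
0<\alpha\le C/r,\qquad|\beta|\le C/r^2,\qquad\|u_i\|\le C/r,\qquad\E\|Y\|^3\le C,
\]
such that the following holds. If $\Phi(f)$ is a $\mC^2$ function of $(\nabla f(p),\nabla f(q))$ whose derivatives of order at most two grow polynomially, then
\begin{align}
\E[\rho_\e(X(p))\rho_\e(X(q))\Phi(X)]&=\alpha\,\E\,\Phi(Y),\label{e:two0}\\
\E[\rho'_\e(X(p))\rho'_\e(X(q))\Phi(X)]&=\alpha\,\E[\beta\Phi(Y)+\de_{u_1}\de_{u_2}\Phi(Y)].\label{e:two1}
\end{align}
Moreover, if $m\ge3$, then
\begin{equation}\label{e:neg}
\E|\nabla Y(p)|^{-3/2}+\E|\nabla Y(q)|^{-3/2}\le C .
\end{equation}
The constants $C$ do not depend on $p,q,\e$.
\end{lemma}

\begin{proof}
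Let $N_1,N_2$ be standard normal, independent of each other and of $X$. Put $\xi:=(X(p)+\e N_1,X(q)+\e N_2)$, and let $\Gamma$ and $\varphi$ be the covariance and the density of $\xi$. By \eqref{e:det}, $\det\Gamma\ge cr^2$, so $|\Gamma^{-1}|\le C/r^2$. Gaussian regression gives
\[
X=Y+\xi_1u_1+\xi_2u_2,\qquad u_i:=\E[(\Gamma^{-1}\xi)_i\,X],
\]
with $Y$ centered and independent of $\xi$. By Cauchy--Schwarz, $\|u_i\|^2\le(\Gamma^{-1})_{ii}\,\E\|X\|^2$. By Jensen's inequality, $\E\|Y\|^3\le\E\|X\|^3$. For $x\in\R^2$ we have
\[
\E[\rho_\e(X(p)-x_1)\rho_\e(X(q)-x_2)\Phi(X)]=\varphi(x)\,\E\,\Phi(Y+x_1u_1+x_2u_2),
\]
since both sides are continuous densities of the measure $\E[\Phi(X);\xi\in\cdot\,]$. Set $\alpha:=\varphi(0)$ and $\beta:=-(\Gamma^{-1})_{12}$. Taking $x=0$ gives \eqref{e:two0}. Applying $\de_{x_1}\de_{x_2}$ at $x=0$, where $\nabla\varphi$ vanishes, gives \eqref{e:two1}.

The covariance of $\nabla Y(p)$ is that of $\nabla X(p)$ given $\xi$. Given $\xi_1$ alone, the covariance of $\nabla X(p)$ is at least its covariance given $X(p)$, hence at least $cI$. Conditioning also on $\xi_2$ subtracts a form of rank at most one, which vanishes on some hyperplane. The projection of $\nabla Y(p)$ on this hyperplane therefore has density at most $C$. Since $|y|^{-3/2}$ is locally integrable in dimension $m-1\ge2$, we get $\E|\nabla Y(p)|^{-3/2}\le C$. The same argument applies at $q$.
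\end{proof}

\begin{corollary}\label{c:L2}
The variables $V_\e(X)$ are bounded in $L^2$. So are the variables $\Lambda^S_\e:=\int_S\rho_{2\e}(X)$, for $S\in\{M,\de M\}$, provided $\dim S\ge2$. Consequently $V(X)\in L^2$, and $V_\e(X)\to V(X)$ in $L^1$.
\end{corollary}

\begin{proof}
By the triangle inequality it suffices to integrate over one patch. By \eqref{e:two0}, each second moment is then at most $C\iint r^{-1}dp\,dq$, which is finite in dimension at least two. The last sentence follows from Corollary \ref{c:limit}, Fatou's lemma and uniform integrability.
\end{proof}

\section{Malliavin--Sobolev regularity}

\subsection{Proof of Point (ii)}\label{ss:D11}

\begin{proposition}\label{p:D11}
For every $m\ge2$, $V(X)\in\D^{1,1}$ and $DV(X)=G(X)$.
\end{proposition}

\begin{proof}
By Corollaries \ref{c:limit} and \ref{c:L2} and the closedness of $D$, it suffices to show that the variables $\|G_\e(X)\|_\HH$ are uniformly integrable. By \eqref{e:rho} and \eqref{e:ibp},
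\begin{equation}\label{e:ui}
\|G_\e(X)\|_\HH\le C(1+\|X\|)\Big(\int_M\frac{\rho_{2\e}(X)}{|\nabla X|}+\int_{\de M}\rho_{2\e}(X)\Big).
\end{equation}
Fix $0<\eta<1$, and split the integral over $S\in\{M,\de M\}$ according to whether $|\nabla^SX|\ge\eta$ or not. Let $R\colon\R\to[0,1]$ be the distribution function of $\rho_{2\e}$. Green's formula gives
\[
\int_S\rho_{2\e}(X)|\nabla^SX|^2=-\int_SR(X)\Delta^SX+\int_{\de S}R(X)\,\de_\n X\le C\|X\|.
\]
Hence the regions $\{|\nabla^SX|\ge\eta\}$ contribute at most $C\eta^{-3}(1+\|X\|)^2$ to \eqref{e:ui}. This is an integrable variable that does not depend on $\e$.

The vector $j:=j^1_p(X|_S)$ has a bounded density, and $\E[\,\|X\|\mid j\,]\le C(1+|j|)$ by regression. The expected contribution of the remaining regions is therefore at most
\[
C\int_{\{y\in\R^m:\,|y|<\eta\}}\frac{dy}{|y|}+C\int_{\{y\in\R^{m-1}:\,|y|<\eta\}}dy\le C\eta .
\]
Since $\eta$ is arbitrary, uniform integrability follows.
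\end{proof}

\subsection{Proof of Point (iii)}

\begin{proposition}
If $m\ge3$, then $\sup_\e\E\|G_\e(X)\|_\HH^2<\infty$, and $V(X)\in\D^{1,2}$.
\end{proposition}

\begin{proof}
The second claim follows from the first, from Corollary \ref{c:L2}, and from weak compactness in the Hilbert space $\D^{1,2}$. For the first claim we use \eqref{e:raw}. Its second term is at most $C\Lambda^M_\e\|h\|_\HH$ in absolute value. By a partition of unity, it remains to bound in $L^2(\HH)$ the vector
\[
J:=\int_M\chi(p)\,\rho_\e'(X(p))\,|\nabla X(p)|_\e\,K_p\,dp,
\]
where $\chi\in\mC^1(M)$ is supported in a patch.

\smallskip
\emph{Step 1: comparison with exact derivatives.} Take a $\mC^1$ orthonormal frame $\tau_1,\dots,\tau_m$ on the closure of the patch, and set
\[
a_f:=(\e,\tau_1f,\dots,\tau_mf),\qquad J_i:=\int_M\chi(p)\,\rho_\e'(X(p))\,a_X(p)_i\,K_p\,dp\quad(0\le i\le m).
\]
Note that $|a_f|=|\nabla f|_\e$. By \eqref{e:rho}, $\|J_0\|_\HH\le C\Lambda^M_\e$. For $i\ge1$ we have $\rho_\e'(X)\tau_iX=\tau_i(\rho_\e(X))$, so
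\[
\langle J_i,h\rangle_\HH=-\int_M\rho_\e(X)\dv(\chi h\tau_i)+\int_{\de M}\rho_\e(X)\,\chi h\,\tau_i\cdot\n .
\]
Thus $\|J_i\|_\HH\le C(\Lambda^M_\e+\Lambda^{\de M}_\e)$. Since $\dim\de M\ge2$, Corollary \ref{c:L2} bounds every $J_i$ in $L^2(\HH)$. Put $\Psi(a,b):=|a||b|-a\cdot b$. Expanding the squares,
\begin{equation}\label{e:diff}
\|J\|_\HH^2-\sum_{i=0}^m\|J_i\|_\HH^2=\iint\chi(p)\chi(q)K(p,q)\,\rho_\e'(X(p))\rho_\e'(X(q))\,\Phi(X)\,dp\,dq,
\end{equation}
where $\Phi(f):=\Psi(a_f(p),a_f(q))$. Since $|a_f|\ge\e$, Lemma \ref{l:two} applies to $\Phi$.

\smallskip
\emph{Step 2: the error.} We have $0\le\Psi(a,b)\le\frac12|a-b|^2$. Write $\hat a:=a/|a|$, $\Pi_a:=I-\hat a\hat a^T$ and $\theta:=|a-b|\,(|a|^{-1}+|b|^{-1})$. Each of $|b|/|a|-1$, $|a|/|b|-1$ and $\hat a-\hat b$ is $O(\theta)$. Hence
\begin{equation}\label{e:hess}
\Hess\Psi(a,b)=
\begin{pmatrix}\frac{|b|}{|a|}\Pi_a&\hat a\hat b^T-I\\[2pt] \hat b\hat a^T-I&\frac{|a|}{|b|}\Pi_b\end{pmatrix}
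=\begin{pmatrix}\Pi_a&-\Pi_a\\-\Pi_a&\Pi_a\end{pmatrix}+O(\theta).
\end{equation}
Now take $a=a_Y(p)$ and $b=a_Y(q)$, so that $|a-b|\le Cr\|Y\|$. Then $\E\,\Phi(Y)\le Cr^2$. H\"older's inequality with exponents $3$ and $3/2$, together with \eqref{e:neg}, gives $\E\,\theta\le Cr$.

The derivative of $(a,b)$ in the direction $u_i$ is a pair $(v_i,w_i)$ with $|v_i|,|w_i|\le C/r$ and $|v_i-w_i|\le Cr\|u_i\|\le C$. On these two pairs, the last matrix in \eqref{e:hess} takes the bounded value $\Pi_a(v_1-w_1)\cdot(v_2-w_2)$. So $|\de_{u_1}\de_{u_2}\Phi(Y)|\le C(1+\theta/r^2)$, and \eqref{e:two1} yields
\[
\big|\E[\rho_\e'(X(p))\rho_\e'(X(q))\Phi(X)]\big|\le\frac Cr\Big(1+\frac{\E\,\theta}{r^2}\Big)\le\frac C{r^2}.
\]
This is integrable in dimension $m\ge3$. The expectation of \eqref{e:diff} is therefore bounded uniformly in $\e$.
\end{proof}

\section{Failure of square-integrability in dimension two}\label{s:2d}

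In this section $m=2$. By Proposition \ref{p:D11}, Point (iv) will follow once we show that $\E\|G(X)\|_\HH^2=\infty$. We write $A[v]:=A(v,v)$ for a symmetric form $A$, and $A^{-1}$ for the dual form on covectors.

\subsection{Simple singular functions}
For $p\in M$, let $S_p$ be the stratum containing $p$, that is, $M\setminus\de M$ or $\de M$. Put
\[
d^S_pf:=d_p(f|_{S_p}),\qquad L_p:=\{f\in E:\ f(p)=0,\ d^S_pf=0\},\qquad\W:=E\setminus\U=\bigcup_{p\in M}L_p .
\]
If $f\in L_p$, we call $p$ a \emph{critical zero} of $f$. It is \emph{Morse} if $Q_p:=\Hess_p(f|_{S_p})$ is non-degenerate and, when $p\in\de M$, also $\de_\n f(p)\ne0$. Let $\W_*$ be the set of $f\in\W$ all of whose critical zeros are Morse.

Let $p$ be a Morse critical zero of $f$. By the implicit function theorem, for $g\in E$ near $f$ the restriction $g|_{S_p}$ has a unique critical point $p(g)$ near $p$. The map $g\mapsto p(g)$ is $\mC^1$, with derivative $h\mapsto-Q_p^{-1}d^S_ph$ at $f$. The critical value $\phi_p(g):=g(p(g))$ has differential $h\mapsto h(p(g))$. Integrating along a segment gives
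\begin{equation}\label{e:taylor}
\phi_p(f+h)=h(p)-\tfrac12Q_p^{-1}[d^S_ph]+o(\|h\|^2).
\end{equation}
Near $f$, the set $\{\phi_p=0\}$ is a $\mC^1$ hypersurface of $E$, which we call the \emph{sheet} of $(f,p)$. It is a graph in any direction $e$ with $e(p)\neq0$. It consists of the functions that have a critical zero near $p$, and this critical zero is again Morse.

Morse critical zeros are isolated, so each $f\in\W_*$ has finitely many. By compactness, near $f$ the set $\W$ is the union of the corresponding sheets, and it is contained in $\W_*$. We call $f\in\W_*$ \emph{simple} if all these sheets coincide near $f$. In that case every $g\in\W$ near $f$ is simple too.

\begin{lemma}\label{l:generic}
\begin{enumerate}[\rm (a)]
\item Given $e\in E$, the functions $g$ such that $(g+\R e)\cap\W\subset\W_*$ are dense in $E$.
\item Simple functions are dense in every sheet.
\end{enumerate}
\end{lemma}

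\begin{proof}
(a) Let $f\in E$. By compactness, there is a finite-dimensional subspace $F\subset E$ that contains $f$ and on which every $j^1_p$ is onto. For each stratum $S$, the set
\[
\{(g,t,p)\in F\times\R\times S:\ g+te\in L_p\}
\]
is then a $\mC^1$ manifold of dimension $\dim F$. If $v\neq0$ is in the kernel of $\Hess_p((g+te)|_S)$, then $(0,0,v)$ is tangent to this manifold, so $g$ is a critical value of its projection to $F$. By Sard's theorem, such $g$ form a null set. The triples with $p\in\de M$ and $j^1_p(g+te)=0$ form a $\mC^1$ manifold of dimension $\dim F-1$, whose projection is also null. Thus almost every $g\in F$ has the required property.

(b) Let $\Sigma$ be a non-empty open piece of a sheet. By (a), applied with $e$ transverse to $\Sigma$, it meets $\W_*$. Choose $g\in\Sigma\cap\W_*$ with the least number $k$ of critical zeros. A function in $\Sigma$ near $g$ belongs to $\W_*$, and it has one critical zero for each of the $k$ sheets of $g$ on which it lies. By minimality it lies on all of them. These sheets are graphs in a common direction, and near $g$ one of them is $\Sigma$. Hence they coincide near $g$.
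\end{proof}

For $f\in\W_*$, we call $e\in\HH$ \emph{admissible} if it vanishes at no critical zero of $f$. Such vectors exist, since finitely many hyperplanes do not cover $\HH$. Near each critical zero $p$ we then put
\[
T:=f/e,\qquad A_p:=\Hess_p(T|_{S_p})=Q_p/e(p).
\]

\begin{lemma}\label{l:rigid}
Let $p,q$ be critical zeros of a simple function $f$, and let $e$ be admissible. For every $h\in E$,
\begin{equation}\label{e:rigid}
(h/e)(p)=(h/e)(q),\qquad A_p^{-1}[d^S_p(h/e)]=A_q^{-1}[d^S_q(h/e)].
\end{equation}
Consequently $S_p=S_q$, the forms $A_p$ and $A_q$ have the same signature, and the set of critical zeros of $f$ is $[p]:=\{p'\in M:\ L_{p'}=L_p\}$.
\end{lemma}

\begin{proof}
The two sheets have the same tangent space, so $h(p)=0$ if and only if $h(q)=0$. This gives the first identity. For the second, subtract a multiple of $e$ from $h$ so that $h(p)=h(q)=0$. The common sheet contains a curve $f+sh+t(s)e$ with $t(s)=o(s)$. By \eqref{e:taylor},
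\[
t(s)=\tfrac12s^2A_p^{-1}[d^S_p(h/e)]+o(s^2),
\]
and the same holds with $q$ in place of $p$.

On the hyperplane $\{h(p)=0\}$, the map $h\mapsto d^S_p(h/e)$ is onto $T^*_pS_p$ and has kernel $L_p$. Restricted to this hyperplane, the quadratic form in \eqref{e:rigid} therefore has radical $L_p$, rank $\dim S_p$ and the signature of $A_p$. The same is true for $q$. Finally, every point of $[p]$ is a critical zero of $f$ by definition.
\end{proof}

\subsection{The singularity of the derivative}

\begin{lemma}\label{l:blow}
Let $f\in\W_*$ and let $e$ be admissible. Then $f-te\in\U$ for small $t>0$, and
\[
-\lim_{t\downarrow0}\sqrt t\,\langle G(f-te),e\rangle_\HH=\kappa(f,e):=\sum_p\kappa_p ,
\]
where $p$ runs over the critical zeros of $f$. Here $\kappa_p=0$ if $A_p$ is negative definite, and otherwise
\[
\kappa_p=2\det A_p\int_{\{A_p[y]=2\}}|A_py|^{-4}\quad(p\notin\de M),\qquad
\kappa_p=-\sgn(\de_\n T(p))\sqrt{2/A_p}\quad(p\in\de M).
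\]
\end{lemma}

\begin{proof}
The line $f+\R e$ is transverse to all the sheets of $f$, which gives the first claim. Away from the critical zeros, the integrals \eqref{e:G} for $f-te$ stay bounded, by the implicit function theorem. In a small neighborhood $B$ of a critical zero $p$ we have $f-te=e\,(T-t)$. So the contribution of $B$ to $-\langle G(f-te),e\rangle_\HH$ is
\begin{equation}\label{e:local}
\int_{B\cap\{T=t\}}\frac{\tD T}{|\nabla T|^2}\ -\sum_{B\cap\de M\cap\{T=t\}}\frac{\de_\n T}{|\nabla T|\,|\nabla^{\de M}T|}.
\end{equation}

Let $p\in\de M$. Since $\nabla T(p)\ne0$, the integral stays bounded. If $A_p<0$, the sum is empty. If $A_p>0$, it has two terms, and in each of them $|\nabla^{\de M}T|\sim\sqrt{2A_pt}$ and $\de_\n T/|\nabla T|\to\sgn\de_\n T(p)$. This gives $\kappa_p$.

Let $p\notin\de M$, and take coordinates $x$ centered at $p$ and orthonormal there. The integrand is $O(|x|^{-2})$. Choose two independent directions $v$ with $A_p[v]\ne0$. On each line in one of these directions, $T|_B$ is strictly convex or strictly concave, so it takes the value $t$ at most twice. Hence $\{T=t,\ |x|\le s\}$ has length at most $Cs$. Summing over dyadic annuli, the region $|x|\ge R\sqrt t$ contributes at most $C/(R\sqrt t)$ in absolute value.

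In the remaining region put $x=\sqrt t\,y$. On bounded sets, $T(\sqrt t\,y)/t$ tends in $\mC^2$ to $T_0(y):=\frac12A_p[y]$, and the rescaled metric tends in $\mC^1$ to the Euclidean one. Also, $1$ is a regular value of $T_0$. Letting $t\to0$ and then $R\to\infty$, we see that $\sqrt t$ times \eqref{e:local} tends to $\int_{\{T_0=1\}}\tD T_0/|\nabla T_0|^2$. Diagonalizing $A_p$ gives $\tD T_0=2\,T_0\det A_p/|A_py|^2$, so this limit is $\kappa_p$.
\end{proof}

\begin{lemma}\label{l:nocancel}
Suppose that $\W_*\neq\emptyset$ and that $\de M$ contains no twins. Then there are a simple $f$ and an admissible $e$ such that $\kappa(g,e)\ne0$ for all $g\in\W$ near $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:generic}(b) there is a simple $f$, with critical zeros $p_1,\dots,p_k$. Take $e$ admissible. By Lemma \ref{l:rigid}, the $p_i$ lie in one stratum and the $A_{p_i}$ have the same signature. Replacing $e$ by $-e$ if needed, we may assume that they are not negative definite. If the $p_i$ are interior points, or if $k=1$, then all $\kappa_{p_i}$ have the same strict sign. This persists near $f$, and we are done.

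It remains to treat $k\ge2$ boundary points. Here we move $f$ to break a possible cancellation. Near a simple function with critical zeros on $\de M$, the explicit formula shows that $\kappa(\cdot,e)$ is continuous on $\W$. So it is enough to find one such function $g$ with $\kappa(g,e)\neq0$ or $\kappa(g,-e)\ne0$.

If $q\in\de M$ is near $p_1$, then $L_q$ contains a function near $f$, because the jet maps are onto. This function is simple, so $[q]$ consists of $k$ points $q_i$, with $q_i\to p_i$ as $q\to p_1$. Fix $h\in E$ such that $w:=|\nabla^{\de M}(h/e)|$ is non-zero at $p_1$. By \eqref{e:rigid}, $w$ is non-zero at every $p_i$. Now let $g\in L_q$ be any simple function, not necessarily near $f$. Its critical zeros are the $q_i$, and \eqref{e:rigid} for $g$ says that $w(q_i)^2/A_{q_i}$ does not depend on $i$. Hence one of $\kappa(g,\pm e)$ is a non-zero multiple of
\[
\sigma(g,q):=\sum_{i=1}^k\frac{\sgn\big(e(q_i)\,\de_\n g(q_i)\big)}{w(q_i)} .
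\]

By Lemma \ref{l:rigid}, the values $X(p_i)$ are fully correlated, and so are the jets $j^1_{p_i}(X|_{\de M})$. As there are no twins, the non-zero linear forms $\ell_i(g):=\de_\n g(p_i)$ on $L_{p_1}$ have distinct kernels. So $\sigma(\cdot,p_1)$ jumps across $\ker\ell_1$ at any point where $\ell_2,\dots,\ell_k$ are non-zero. It is therefore non-zero on a non-empty open subset of $L_{p_1}$. In this subset choose $g_0$ outside the kernels of all the $\ell_i$ and of the form $g\mapsto\Hess_{p_1}(g|_{\de M})$, which is non-zero at $f$. Then $p_1$ is a Morse critical zero of $g_0$. By Lemma \ref{l:generic}(b), there are simple functions $g\in L_q$ with $(g,q)$ arbitrarily close to $(g_0,p_1)$. By continuity, $\sigma(g,q)\ne0$ for these.
\end{proof}

\subsection{Proof of Point (iv)}
We first check that the $\mC^1$-isotopy class of $Z_f$ is locally constant on $\U$. Given $f\in\U$, a partition of unity provides a $\mC^1$ vector field $\xi$, tangent to $\de M$, with $\xi f>0$ on $Z_f$. Let $\chi$ be a $\mC^1$ cutoff, equal to $1$ near $Z_f$ and supported in $\{\xi f>0\}$. For small $h$, put $f_t:=f+th$, $0\le t\le 1$. The flow of the $\mC^1$ field $-\chi h\,\xi/(\xi f_t)$ keeps $f_t$ constant along trajectories in $\{\chi=1\}$. It therefore carries $Z_f$ onto $Z_{f+h}$.

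Since $X\in E\cap\U$ a.s., the hypothesis of Point (iv) gives $f_0,f_1\in E\cap\U$ with non-isotopic zero sets. Every small translate of the segment $[f_0,f_1]$ in $E$ must then meet $\W$. By Lemma \ref{l:generic}(a), $\W_*\ne\emptyset$.

Take $f$ and $e$ from Lemma \ref{l:nocancel}, scaled so that $\|e\|_\HH=1$. Let $\Sigma$ be a small open piece of the sheet of $f$, on which $\kappa(\cdot,e)\ne0$. The set $O:=\Sigma+\R e$ is open in $E$. Writing $X=X'+\gamma e$, we get $\PP(X'\in O)=\PP(X\in O)>0$. When $X'\in O$, Lemma \ref{l:blow} shows that $t\mapsto\langle G(X'+te),e\rangle_\HH^2$ is asymptotic to a positive multiple of $1/|t-t_0|$ on one side of some $t_0$. Integrating first in $\gamma$ gives $\E\langle G(X),e\rangle_\HH^2=\infty$. Since $DV(X)=G(X)$, we conclude that $V(X)\notin\D^{1,2}$. \qed

\section{The law of the nodal volume}\label{s:law}

We prove Point (i), writing $V=V(X)$. Square-integrability is part of Corollary \ref{c:L2}.

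\subsection{Support and absolutely continuous part}
The two arguments here are the standard ones of \cite{BoH} and \cite[Section 2.1]{N}. We include them because we only know that $V\in\D^{1,1}$.

Suppose that the support of the law has a gap, with mass on both sides. Take a smooth $\psi$, equal to $0$ on the left and $1$ on the right, with $\psi'$ supported in the gap. Then $D\psi(V)=0$ and $\psi(V)$ is not constant, contradicting (M3). So the support is an interval.

Let $N\subset\R$ be compact and Lebesgue-null. Put $\psi_n(x):=\int_0^x(1-n\operatorname{dist}(s,N))_+\,ds$. Then $\psi_n\to0$ uniformly, while $D\psi_n(V)\to1_N(V)DV$ in $L^1(\HH)$. By (M2), this limit is zero. By inner regularity,
\begin{equation}\label{e:BH}
\PP(V\in N,\ DV\ne0)=0\qquad\text{for every Lebesgue-null Borel set }N.
\end{equation}
If $V$ is not constant, then $\PP(DV\ne0)>0$ by (M3). So the law has a non-zero absolutely continuous part.

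\subsection{Fields with full support}
Assume that $E=\mC^2(M)$. We claim that $V=0$ a.s.\ on the event $\{DV=0\}$. Since $\HH$ is dense in $\mC^2(M)$, formula \eqref{e:G} shows that on this event $\tD X=0$ on $Z_X$. Put $\zeta(s):=(1-|s|/\eta)_+$, with $\eta>0$. By Lemma \ref{l:coarea} and Fatou's lemma,
\[
\E[V;DV=0]\le\E\int_{Z_X}\zeta(\tD X)\le\liminf_{\e\to0}\E\int_M\rho_\e(X)|\nabla X|\,\zeta(\tD X).
\]
Full support makes $(j^1_pX,\Hess_pX)$ non-degenerate, uniformly in $p$ by compactness. Given $j^1_pX$, the variable $\tD X(p)$ is the trace of $\Hess_pX$ on a fixed hyperplane, so it is Gaussian with variance at least $c$. The last expectation is therefore at most $C\eta\,\E V_\e(X)\le C\eta$. Letting $\eta\to0$ proves the claim. By \eqref{e:BH}, the law of $V$ is absolutely continuous on $(0,\infty)$.

The positive functions form a non-empty open set, so $P:=\PP(V=0)>0$. Next fix a coordinate cube $[0,1]^m$ and an integer $n\ge1$. With positive probability, $|X-\cos(\pi nx_1)|<1$ on the cube. Then $X$ changes sign along every segment that crosses one of the $n$ slabs $\{(i-1)/n<x_1<i/n\}$. Projecting along the first axis gives $V\ge cn$. Thus $V$ is unbounded, and in particular $P<1$. The support of the law is an unbounded interval containing $0$, so it equals $[0,\infty)$. The absolutely continuous part has the same support. This completes the proof of Theorem \ref{t:main}. \qed

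\end{document}
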